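\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Dh}{\mathcal D}
\newcommand{\Zh}{\mathcal Z}
\newcommand{\Qh}{\mathcal Q}
\newcommand{\Kh}{\mathcal K}
\newcommand{\Fh}{\mathcal F}
\newcommand{\Gh}{\mathcal G}
\newcommand{\Bh}{\mathcal B}
\newcommand{\Sh}{\mathcal S}
\newcommand{\Th}{\mathcal T}
\newcommand{\Ph}{\mathcal P}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}

\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\num}{\medskip\refstepcounter{para}\noindent\thepara\ }

\begin{document}

\title[Stability and $\Dh$-stability over non-Hausdorff spaces]
{Primitive quotients, stability and $\Dh$-stability\\ over non-Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
Let $\Dh$ be a strongly self-absorbing $C^*$-algebra, and let $A$ be a separable $C^*$-algebra whose primitive ideal space has finite, or merely transfinite, small inductive dimension. We show that $A$ is $\Dh$-stable if and only if all its primitive quotients are, and likewise for stability. Neither nuclearity nor any separation axiom is assumed. A version over arbitrary topological spaces contains the corresponding theorems of Hirshberg, R{\o}rdam and Winter on $C_0(X)$-algebras over finite-dimensional spaces. We also show that topological dimension zero is no substitute for our hypothesis: there is a unital ASH algebra with the ideal property which is not $\Zh$-stable, although each of its primitive quotients absorbs the universal UHF algebra.
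\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper is concerned with the question of when tensorial absorption can be checked one irreducible representation at a time. Let $\Dh$ be strongly self-absorbing in the sense of \cite{TW}. Examples are the Jiang--Su algebra $\Zh$, the universal UHF algebra $\Qh$, and the Cuntz algebras $\mathcal O_2$ and $\mathcal O_\infty$. A $C^*$-algebra $A$ is \emph{$\Dh$-stable} if $A\cong A\otimes\Dh$, and \emph{stable} if $A\cong A\otimes\Kh$. For separable algebras both properties pass to quotients, and in particular to the images of the irreducible representations. We ask for a converse.

Over a Hausdorff space, the known results depend on dimension. Hirshberg, R{\o}rdam and Winter proved that a separable $C_0(X)$-algebra over a finite-dimensional locally compact metrizable space is stable, or $\Dh$-stable, as soon as its fibres are (\cite[Proposition 3.4 and Theorem 4.6]{HRW}). This extended work of Blanchard and Kirchberg on $\mathcal O_\infty$-stability (\cite{BK}). Both statements fail over an infinite product of spheres (\cite{Ror:sns}, \cite[Examples 3.11 and 4.8]{HRW}). Since $\Dh$-stability passes to extensions and inductive limits (\cite{TW}), one can also treat algebras having a composition series with finite-dimensional Hausdorff spectra. A general primitive ideal space, however, need have no non-empty open Hausdorff subset and no non-constant continuous map to a Hausdorff space.

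Beyond the Hausdorff case there are two natural ways of saying that $\Prim(A)$ has small dimension. One is the inductive definition of Menger and Urysohn, which makes sense for any topological space. The other is \emph{topological dimension zero} (\cite{BP}), which asks for a basis of compact open sets. The latter is the customary hypothesis in the regularity theory of non-simple algebras. It is used by Robert and Tikuisis, alongside the Hausdorff condition, to derive $\Zh$-stability from finite nuclear dimension (\cite{RT}), and by Ng, Thiel and Vilalta to obtain the global Glimm property (\cite{NTV}). We know of no earlier treatment of our question under either hypothesis, and we answer it under both.

For the inductive dimension the answer is positive, even when the dimension is an infinite ordinal (Theorems \ref{thm:stable} and \ref{thm:D}). This follows from a criterion which involves no dimension: a separable $C^*$-algebra is stable, or $\Dh$-stable, if this holds for its primitive quotients and for its restrictions to the boundaries of the sets in some basis of $\Prim(A)$. We prove these results for $C^*$-algebras over an arbitrary topological space. They cover finite-dimensional metrizable spaces, countable-dimensional compact metrizable spaces, and spectral spaces of finite Krull dimension.

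For topological dimension zero the answer is negative. In Theorem \ref{thm:example} we construct a unital approximately subhomogeneous (ASH) algebra, every ideal of which is generated by projections, whose primitive quotients are all $\Qh$-stable and which is not $\Zh$-stable. The same construction gives a counterexample for stability. We do not decide the case of real rank zero, nor do we characterize the spaces for which the answer is positive.

The analytic part of our argument follows \cite{TW} and \cite{HRW}: two approximately central copies of $\Dh$ can be joined, once one of them has been chosen to commute approximately with the other. We use the theorem of \cite{HRW} for the interval to do the joining. The new ingredient is a covering lemma (Lemma \ref{lem:cover}), which takes the place of compactness and of small neighborhoods. The example combines the twisted matrix bundles of \cite[Example 4.8]{HRW} with Villadsen's Euler class technique and twisted point evaluations (\cite{Vil1,Vil2}).

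In Section 1 we fix notation for $C^*$-algebras over topological spaces. Section 2 contains the covering lemma and the induction on dimension. These are applied to stability in Section 3 and to $\Dh$-stability in Section 4. The example occupies Section 5.

\section{$C^*$-algebras over topological spaces}

\noindent
We use the language of \cite{MN}. Topological spaces, compact ones included, are not assumed to satisfy any separation axiom.

\num {\sc Definition:} {\it A $C^*$-algebra over a topological space $X$ is a $C^*$-algebra $A$ together with a continuous map $\psi\colon\Prim(A)\to X$.}

For an open set $U\subset X$ we let $A(U)$ be the ideal corresponding to $\psi^{-1}(U)$. The map $U\mapsto A(U)$ takes finite intersections to intersections and arbitrary unions to closed sums. For a closed set $F\subset X$ we put
\[
A_F=A/A(X\setminus F)
\]
and write $\pi_F$ for the quotient map. Then $A_F$ is a $C^*$-algebra over $F$. If $F$ is the intersection of a downward directed family of closed sets $F_i$, then $A(X\setminus F)$ is the closure of the union of the ideals $A(X\setminus F_i)$. Hence
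\begin{equation}\label{eq:inf}
\|\pi_F(a)\|=\inf_i\|\pi_{F_i}(a)\|,\qquad a\in A.
\end{equation}

\num\label{fibres}
A closed set is \emph{irreducible} if it is non-empty and is not the union of two proper closed subsets. By the \emph{fibres} of $A$ we mean the quotients $A_F$ with $F$ irreducible.

If $X$ is locally compact and Hausdorff, then a $C^*$-algebra over $X$ is the same as a $C_0(X)$-algebra, and these are the usual fibres. If $X=\Prim(A)$ and $\psi$ is the identity, then the fibres are the quotients by the prime ideals. For separable $A$ these are exactly the primitive quotients (\cite[Proposition 4.3.6]{Ped}).

\num {\sc Definition:} {\it A cut of $X$ consists of closed sets $Z,F_1,\dots,F_r$ and pairwise disjoint open sets $W_1,\dots,W_r$ such that}
\[
X\setminus Z=W_1\cup\dots\cup W_r\qquad\text{and}\qquad W_j\subset F_j\quad(j=1,\dots,r).
\]

The point of the next lemma is that its estimates do not depend on $r$.

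\num\label{lem:unit} {\sc Lemma:} {\it Let $A$ be a $C^*$-algebra over $X$, and let a cut of $X$ be given. There is a net of tuples $(e_1,\dots,e_r)$ of positive contractions $e_j\in A(W_j)$ such that, with $e=\sum_je_j$, the following hold.
\begin{enumerate}
\item[(i)] $[f(e_j),a]\to0$ and $[f(e),a]\to0$ for all $a\in A$ and $f\in C([0,1])$.
\item[(ii)] $\limsup\|(1-e)^{1/2}a\|\le\|\pi_Z(a)\|$ for all $a\in A$.
\item[(iii)] For each tuple in the net and all $a_1,\dots,a_r\in A$,
\[
\Big\|\sum_je_j^{1/2}a_j\Big\|\le\max_j\|\pi_{F_j}(a_j)\|.
\]
\end{enumerate}}

\begin{proof}
The ideal $A(X\setminus Z)$ is the direct sum of the ideals $A(W_j)$. Let $e$ run through an approximate unit for it which is quasicentral in $A$, and let $e_j$ be the components of $e$. The components of $[e,a]$ are the commutators $[e_j,a]$, so (i) follows by polynomial approximation. We have $(1-e)^{1/2}x\to0$ for $x\in A(X\setminus Z)$, which gives (ii). The summands in (iii) lie in orthogonal ideals, and $e_j^{1/2}$ annihilates $A(X\setminus F_j)$. This gives (iii).
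\end{proof}

\section{Inductive dimension}

\num
The \emph{small inductive dimension} is defined by putting $\ind\emptyset=-1$ and declaring that $\ind X\le\alpha$, for an ordinal $\alpha$, if $X$ has a basis of open sets $U$ with $\ind\partial U<\alpha$. Here $\partial U=\overline U\setminus U$. We say that $X$ \emph{has inductive dimension} if $\ind X\le\alpha$ for some ordinal $\alpha$.

A separable metrizable space of finite covering dimension $d$ satisfies $\ind X=d$. A compact metrizable space has inductive dimension precisely when it is a countable union of finite-dimensional subspaces. See \cite{Eng} for both facts. The following elementary observation supplies non-Hausdorff examples. Recall that a space is \emph{sober} if each irreducible closed set is the closure of a unique point, as is the case for $\Prim(A)$ when $A$ is separable. Its \emph{Krull dimension} is the supremum of the lengths $d$ of chains $F_0\subsetneq\dots\subsetneq F_d$ of irreducible closed sets.

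\num\label{prop:krull} {\sc Proposition:} {\it Let $X$ be a sober space with a basis of compact open sets which is closed under pairwise intersections. If $X$ has Krull dimension at most $d$, then $\ind X\le d$.}

\begin{proof}
Let $U$ belong to the basis, and let $x\in\partial U$. As $W$ runs through the basic neighborhoods of $x$, the sets $U\cap W$ form a downward directed family of non-empty compact open sets. In a sober space such a family has a common point $y$ (\cite{HM}). Then $x\in\overline{\{y\}}$ and $y\notin\partial U$. So every chain of irreducible closed subsets of $\partial U$ can be lengthened in $X$. Thus $\partial U$ has Krull dimension at most $d-1$, and it is empty if $d=0$. The other hypotheses pass to closed subsets, and induction finishes the proof.
\end{proof}

\num {\sc Example:}
Let $p_1,p_2,\dots$ be the prime numbers, and let $X$ be the Zariski spectrum of $\mathbb Z[x_1,x_2,\dots]/(x_i^2-p_ix_i:i\ge1)$. This ring is integral over $\mathbb Z$, so $\ind X\le1$ by Proposition \ref{prop:krull}. The irreducible components of $X$ are copies of the spectrum of $\mathbb Z$, and their generic points form a Cantor set $\{0,1\}^{\mathbb N}$. Two components meet if their indices differ in just one coordinate. It follows that every continuous map from $X$ to a Hausdorff space is constant. Moreover, no non-empty open subset of $X$ is Hausdorff.

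\medskip

In a Hausdorff space, an approximate solution on a fibre remains one on a neighborhood. In general, \eqref{eq:inf} only extends it to a somewhat larger closed set, which may have empty interior. The next lemma shows that finitely many such closed sets nevertheless cover $X$. The set $L$ in its proof is a closed limit set; in $\Prim(A)$ such sets correspond to the primal ideals of \cite{AB}.

\num\label{lem:cover} {\sc Lemma:} {\it Let $\Bh$ be a basis for a space $X$, and let $\Sh$ and $\Th$ be families of closed subsets of $X$. Suppose that
\begin{enumerate}
\item[(a)] $\Sh$ contains $\emptyset$, all irreducible closed sets, and $\partial U$ for all $U\in\Bh$;
\item[(b)] $\Sh$ is closed under finite unions and under passing to closed subsets;
\item[(c)] every downward directed family of closed sets whose intersection belongs to $\Sh$ has a member in $\Th$.
\end{enumerate}
Then $X$ has a cut with $Z\in\Sh$ and $F_1,\dots,F_r\in\Th$.}

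\begin{proof}
We may assume that $X\ne\emptyset$. Since $\partial(U\cup U')\subset\partial U\cup\partial U'$, we may also assume that $\Bh$ contains $\emptyset$ and is closed under finite unions. Put
\[
\mathcal U=\{U\in\Bh\mid X\setminus U\in\Th\}.
\]
We claim that finitely many members of $\mathcal U$ have empty intersection. If not, then $\mathcal U$ is contained in an ultrafilter $\omega$ on $X$. The family $\mathcal N=\Bh\setminus\omega$ contains $\emptyset$ and is closed under finite unions. Consider the closed set
\[
L=\bigcap_{U\in\mathcal N}(X\setminus U).
\]
Every member of $\Bh$ which meets $L$ belongs to $\omega$, so any two such members intersect. Consequently,
\begin{equation}\label{eq:limit}
L\subset\overline U\quad\text{whenever $U\in\Bh$ meets $L$.}
\end{equation}

We show that $L\in\Sh$. If $L$ is empty or irreducible, this is part of (a). Otherwise $L=L_1\cup L_2$ with $L_1$ and $L_2$ proper closed subsets. Choose $U_i\in\Bh$ which meets $L$ and misses $L_i$. By \eqref{eq:limit} we have $L_i\subset\partial U_i$, so $L\in\Sh$ by (a) and (b).

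Now (c) gives $U\in\mathcal N$ with $X\setminus U\in\Th$. But then $U\in\mathcal U\subset\omega$, a contradiction. The claim is proved.

Take $U_1,\dots,U_r\in\mathcal U$ with empty intersection, and put
\[
Z=\bigcup_j\partial U_j,\qquad F_j=X\setminus U_j,\qquad
W_j=(U_1\cap\dots\cap U_{j-1})\setminus(U_j\cup Z),
\]
the empty intersection being $X$. The sets $U_j\cup Z$ are closed, so the sets $W_j$ are open. They partition $X\setminus Z$, and $W_j\subset F_j$.
\end{proof}

In order to treat stability and $\Dh$-stability together, we isolate what will be needed of them. In the definition below, $\tau$ stands for an approximation problem and $\Th_\tau$ for the family of closed sets over which it can be solved.

\num\label{def:patch} {\sc Definition:} {\it Let $\Ph$ be a property of separable $C^*$-algebras which holds for $0$ and passes to quotients. We call $\Ph$ patchable if, for every separable $C^*$-algebra $A$ over a space $X$, there are families $\Th_\tau$ of closed subsets of $X$, with $\tau$ in some index set, such that the following hold.
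\begin{enumerate}
\item[(P1)] If $A_F$ has $\Ph$, then every downward directed family of closed sets with intersection $F$ has a member in $\Th_\tau$, for each $\tau$.
\item[(P2)] Suppose that for each $\tau$ there is a cut of $X$ such that $A_Z$ has $\Ph$ and $F_1,\dots,F_r\in\Th_\tau$. Then $A$ has $\Ph$.
\end{enumerate}}

\num\label{prop:induction} {\sc Proposition:} {\it Let $\Ph$ be patchable, and let $A$ be a separable $C^*$-algebra over $X$ all of whose fibres have $\Ph$. Then $A$ has $\Ph$ in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ has a basis $\Bh$ such that $A_{\partial U}$ has $\Ph$ for all $U\in\Bh$;
\item[(ii)] $X$ has inductive dimension.
\end{enumerate}}

\begin{proof}
(i). Let $\Sh$ be the family of closed sets $F$ such that $A_F$ has $\Ph$. It satisfies \ref{lem:cover}(a), and it is closed under passing to closed subsets. Given $E,E'\in\Sh$, regard $A_{E\cup E'}$ as an algebra over $E\cup E'$. This space has the cut
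\[
Z=E,\qquad W_1=E'\setminus E,\qquad F_1=E'.
\]
By (P1), applied to a family with one member, $E'$ belongs to every $\Th_\tau$. So $E\cup E'\in\Sh$ by (P2), and \ref{lem:cover}(b) holds.

We return to $A$. For each $\tau$, Lemma \ref{lem:cover} applies to $\Sh$ and $\Th_\tau$, by (P1). Hence $A$ has $\Ph$, by (P2).

(ii). We use transfinite induction on $\ind X$. If $X$ is empty, then $A=0$. Otherwise choose a basis of sets $U$ with $\ind\partial U<\ind X$. The fibres of $A_{\partial U}$ are among those of $A$, so $A_{\partial U}$ has $\Ph$ by the induction hypothesis. Now apply (i).
\end{proof}

\section{Stability}

\noindent
We first treat stability, where the patching is easiest to see. No permanence under extensions is used; stability does not have that property (\cite{Ror:ext}).

\num\label{stable-char}
By \cite[Theorem 2.1 and Proposition 2.2]{HR}, a separable $C^*$-algebra $A$ is stable if for every positive contraction $a\in A$ and every $\varepsilon>0$ there is $t\in A$ with $\|t^*t-a\|\le\varepsilon$ and $\|(t^*t)(tt^*)\|\le\varepsilon$. It therefore suffices to make $\|t^*t-a\|$ and $\|at\|$ arbitrarily small.

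Conversely, if $A$ is stable, then its multiplier algebra contains isometries $v_n$ with $\|xv_n\|\to0$ for all $x\in A$. The elements $t=v_na^{1/2}$ satisfy $t^*t=a$, and make $\|xt\|$ as small as we like for all $x$ in a given finite set.

\num\label{lem:stable} {\sc Lemma:} {\it Stability is patchable.}

\begin{proof}
Stability passes to quotients. Let $A$ be separable and over $X$. For $\tau=(a,\varepsilon)$, with $a\in A$ a positive contraction and $\varepsilon>0$, let $\Th_\tau$ consist of the closed sets $F$ for which there is $t\in A$ with
\[
\|\pi_F(t^*t-a)\|<\varepsilon,\qquad\|\pi_F(at)\|<\varepsilon.
\]
Condition (P1) follows from \ref{stable-char} and \eqref{eq:inf}.

For (P2), fix $\tau$ and a cut as in Definition \ref{def:patch}, and let $t_j$ witness that $F_j\in\Th_\tau$. As $A_Z$ is stable, there is $s\in A$ with
\[
\|\pi_Z(s^*s-a)\|<\varepsilon,\qquad\|\pi_Z(as)\|<\varepsilon,\qquad
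\|\pi_Z(t_j^*s)\|<\varepsilon\quad(j=1,\dots,r).
\]
With the net of Lemma \ref{lem:unit}, put
\[
t=(1-e)^{1/2}s+\sum_je_j^{1/2}t_j.
\]
Write $\approx$ for equality up to a term tending to zero along the net. By \ref{lem:unit}(i),
\begin{align*}
t^*t-a&\approx(1-e)(s^*s-a)+\sum_je_j(t_j^*t_j-a)
+2\operatorname{Re}\sum_je_j^{1/2}(1-e)^{1/2}t_j^*s,\\
at&\approx(1-e)^{1/2}as+\sum_je_j^{1/2}at_j.
\end{align*}
By \ref{lem:unit}(ii) and (iii), we eventually have $\|t^*t-a\|<4\varepsilon$ and $\|at\|<2\varepsilon$. Since $\tau$ was arbitrary, $A$ is stable.
\end{proof}

\num\label{thm:stable} {\sc Theorem:} {\it Let $A$ be a separable $C^*$-algebra over a space $X$. Suppose that $X$ has inductive dimension, or that $X$ has a basis of open sets $U$ for which $A_{\partial U}$ is stable. Then $A$ is stable if and only if all its fibres are.

In particular, if $\Prim(A)$ has inductive dimension, then $A$ is stable if and only if all its primitive quotients are.}

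\begin{proof}
Combine Lemma \ref{lem:stable}, Proposition \ref{prop:induction} and \ref{fibres}.
\end{proof}

\section{$\Dh$-stability}

\noindent
Throughout this section $\Dh$ is strongly self-absorbing. It is nuclear by \cite{TW}, and it is $K_1$-injective by \cite{Win}, so the results of \cite{TW} and \cite{HRW} apply to it. In particular, $\Dh$-stability passes to quotients (\cite[Corollary 3.3]{TW}).

\num\label{D-char}
Let $\Fh\subset A$ and $1\in\Gh\subset\Dh$ be finite sets of contractions, and let $\varepsilon>0$. A completely positive contractive (c.p.c.) map $\sigma\colon\Dh\to A$ is \emph{$(\Fh,\Gh,\varepsilon)$-good} if the elements
\[
b\sigma(1)-b,\qquad[b,\sigma(d)],\qquad b(\sigma(dd')-\sigma(d)\sigma(d'))
\]
have norm less than $\varepsilon$ for all $b\in\Fh$ and $d,d'\in\Gh$. If $A$ is over $X$, we call $\sigma$ good \emph{on $F$} if these inequalities hold after applying $\pi_F$.

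Put $A_\infty=\prod_{\mathbb N}A/\bigoplus_{\mathbb N}A$. By \cite[Proposition 4.1]{HRW}, the following are equivalent for separable $A$:
\begin{enumerate}
\item[(a)] $A$ is $\Dh$-stable;
\item[(b)] there are $(\Fh,\Gh,\varepsilon)$-good maps for all $\Fh$, $\Gh$ and $\varepsilon$;
\item[(c)] there is a c.p.c.\ map $\sigma\colon\Dh\to A_\infty\cap A'$ with $b\sigma(1)=b$ and $b\sigma(dd')=b\sigma(d)\sigma(d')$ for all $b\in A$ and $d,d'\in\Dh$.
\end{enumerate}

We shall use a variant in which the unit is shared between two maps. This device goes back to the proofs that $\Dh$-stability passes to extensions (\cite{Kir,TW}).

\num\label{lem:two} {\sc Lemma:} {\it Let $A$ be separable. Suppose that for all $\Fh$, $\Gh$ and $\varepsilon$ there are c.p.c.\ maps $\alpha,\beta\colon\Dh\to A$ such that the elements
\[
b(\alpha(1)+\beta(1))-b,\quad[b,\gamma(d)],\quad
b(\gamma(d)\gamma(d')-\gamma(1)\gamma(dd')),\quad[\alpha(d),\beta(d')]
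\]
have norm less than $\varepsilon$ for all $b\in\Fh$, $d,d'\in\Gh$ and $\gamma\in\{\alpha,\beta\}$. Then $A$ is $\Dh$-stable.}

\begin{proof}
We may assume that $A\neq0$. Let $F(A)$ be the quotient of $A_\infty\cap A'$ by the ideal of those $x$ for which $Ax=0$. By separability, the hypothesis yields c.p.c.\ maps $\alpha,\beta\colon\Dh\to F(A)$ with commuting ranges, such that $\alpha(1)+\beta(1)$ is a unit for $F(A)$ and
\[
\gamma(d)\gamma(d')=\gamma(1)\gamma(dd'),\qquad d,d'\in\Dh,\ \gamma\in\{\alpha,\beta\}.
\]
Let $E$ be the separable unital $C^*$-algebra generated by the two ranges. Taking $d'=1$ shows that $\alpha(1)$ is central in $E$. This element makes $E$ a $C([0,1])$-algebra.

In the fibre at $t\in(0,1)$, the maps $\alpha/t$ and $\beta/(1-t)$ become commuting unital $^*$-homomorphisms. In the fibre at an endpoint, one of $\alpha,\beta$ vanishes and the other becomes a unital $^*$-homomorphism. So each fibre is a quotient of $\Dh\otimes\Dh$ or of $\Dh$, and is $\Dh$-stable. By the case $X=[0,1]$ of \cite[Theorem 4.6]{HRW}, $E$ is $\Dh$-stable. We obtain a unital $^*$-homomorphism $\Dh\to E\subset F(A)$. By the Choi--Effros theorem it has a c.p.c.\ lift to $A_\infty\cap A'$, and this lift satisfies \ref{D-char}(c).
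\end{proof}

\num\label{lem:D} {\sc Lemma:} {\it $\Dh$-stability is patchable.}

\begin{proof}
Let $A$ be separable and over $X$. For $\tau=(\Fh,\Gh,\varepsilon)$, let $\Th_\tau$ consist of the closed sets on which some c.p.c.\ map $\Dh\to A$ is $\tau$-good. If $A_F$ is $\Dh$-stable, then \ref{D-char}(b) and the Choi--Effros theorem give a map which is $\tau$-good on $F$. This is a matter of finitely many strict inequalities, so (P1) follows from \eqref{eq:inf}.

For (P2), fix $\tau$ and a cut as in Definition \ref{def:patch}. First choose maps $\sigma_j\colon\Dh\to A$ which are $\tau$-good on $F_j$. Then, using that $A_Z$ is $\Dh$-stable, choose $\nu\colon\Dh\to A$ which is
\[
\Big(\Fh\cup\bigcup_j\sigma_j(\Gh),\ \Gh,\ \varepsilon\Big)\text{-good on }Z.
\]
With the net of Lemma \ref{lem:unit}, define c.p.c.\ maps
\[
\alpha(d)=(1-e)^{1/2}\nu(d)(1-e)^{1/2},\qquad
\beta(d)=\sum_je_j^{1/2}\sigma_j(d)e_j^{1/2}.
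\]
Fix $b\in\Fh$ and $d,d'\in\Gh$, and abbreviate
\[
m(\gamma)=b(\gamma(d)\gamma(d')-\gamma(1)\gamma(dd')).
\]
Comparing both terms with $b\gamma(dd')$, we see that $\|\pi_F(m(\gamma))\|<2\varepsilon$ whenever $\gamma$ is $\tau$-good on $F$. By \ref{lem:unit}(i), we have along the net
\begin{align*}
b(\alpha(1)+\beta(1))-b&\approx(1-e)(b\nu(1)-b)+\sum_je_j(b\sigma_j(1)-b),\\
[b,\alpha(d)]&\approx(1-e)[b,\nu(d)],\\
[b,\beta(d)]&\approx\sum_je_j[b,\sigma_j(d)],\\
m(\alpha)&\approx(1-e)^2m(\nu),\\
m(\beta)&\approx\sum_je_j^2m(\sigma_j),\\
[\alpha(d),\beta(d')]&\approx\sum_je_j(1-e)[\nu(d),\sigma_j(d')].
\end{align*}
By \ref{lem:unit}(ii) and (iii), all the left-hand sides eventually have norm less than $2\varepsilon$. For the last line we use that $\|\pi_Z([\nu(d),\sigma_j(d')])\|<\varepsilon$, which is why $\nu$ was chosen after the $\sigma_j$. Since $\tau$ was arbitrary, Lemma \ref{lem:two} shows that $A$ is $\Dh$-stable.
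\end{proof}

\num\label{thm:D} {\sc Theorem:} {\it Let $\Dh$ be strongly self-absorbing, and let $A$ be a separable $C^*$-algebra over a space $X$. Suppose that $X$ has inductive dimension, or that $X$ has a basis of open sets $U$ for which $A_{\partial U}$ is $\Dh$-stable. Then $A$ is $\Dh$-stable if and only if all its fibres are.

In particular, if $\Prim(A)$ has inductive dimension, then $A$ is $\Dh$-stable if and only if all its primitive quotients are.}

\begin{proof}
Combine Lemma \ref{lem:D}, Proposition \ref{prop:induction} and \ref{fibres}.
\end{proof}

Part (i) of the next corollary removes the Hausdorff condition from the $\mathcal O_\infty$-stability theorem of \cite{BK}. In part (ii), no uniform bound on the nuclear dimensions of the quotients is assumed.

\num\label{cor:nuclear} {\sc Corollary:} {\it Let $A$ be a separable nuclear $C^*$-algebra such that $\Prim(A)$ has inductive dimension.
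\begin{enumerate}
\item[(i)] If all primitive quotients of $A$ are simple and purely infinite, then $A$ is $\mathcal O_\infty$-stable.
\item[(ii)] If $A$ has no non-zero elementary subquotient and each primitive quotient has finite nuclear dimension, then $A$ is $\Zh$-stable and has nuclear dimension at most one.
\end{enumerate}}

\begin{proof}
For (i), the primitive quotients are $\mathcal O_\infty$-stable by \cite{KP}. For (ii), we use two results of \cite{OAI} on separable nuclear algebras. In the absence of non-zero elementary subquotients, finite nuclear dimension implies $\Zh$-stability; and $\Zh$-stability implies nuclear dimension at most one. Apply the first to the primitive quotients, then Theorem \ref{thm:D}, and then the second to $A$.
\end{proof}

\section{Topological dimension zero}

\noindent
A $C^*$-algebra has the \emph{ideal property} if each of its ideals is generated by projections. The ideal generated by one projection has compact spectrum, so the ideal property implies topological dimension zero. We show that even the ideal property cannot replace the hypothesis on $\Prim(A)$ in Theorem \ref{thm:D}.

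\num\label{thm:example} {\sc Theorem:} {\it There is a separable unital ASH algebra $A$ with the ideal property such that
\begin{enumerate}
\item[(i)] every primitive quotient of $A$ is $\Qh$-stable, and hence $\Zh$-stable;
\item[(ii)] $A$ is not $\Zh$-stable;
\item[(iii)] $A\otimes\Kh$ has a full hereditary subalgebra $B$ which is not stable, although all its primitive quotients are.
\end{enumerate}
Both $A$ and $B$ have topological dimension zero.}

\medskip

We build $A$ by alternating two steps. The first adds a matrix bundle which will become trivial in each primitive quotient. The second adds a projection which generates a prescribed ideal. Both preserve an Euler class obstruction.

\num\label{euler}
Put $Y_m=(S^2)^m$, and let $L$ be the line bundle over $Y_m$ which is the external tensor product of $m$ Hopf bundles. In rational cohomology, $c_1(L)^s\ne0$ for $s\le m$. We write $e(\gamma)$ for the Euler class of a complex vector bundle $\gamma$, and $\End(\gamma)$ for its $C^*$-algebra of endomorphisms.

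Let $T$ be a finite product of $2$-spheres, possibly a point, and let $\gamma$ be a bundle over $T$. Let $\eta$ be a direct sum of bundles $\zeta\boxtimes L^{\otimes k}$ over $T\times Y_m$, with each $k\ge1$, of total rank $s\le m$. In the K\"unneth decomposition, the component of $e(\eta)$ of degree $2s$ along $Y_m$ is a positive multiple of $1\times c_1(L)^s$. The corresponding component of $e(\gamma\oplus\eta)$ is thus a positive multiple of $e(\gamma)\times c_1(L)^s$. Therefore
\begin{equation}\label{eq:euler}
e(\gamma)\ne0\quad\Longrightarrow\quad e(\gamma\oplus\eta)\ne0.
\end{equation}

\num\label{stage}
By a \emph{stage} we mean a separable unital subhomogeneous $C^*$-algebra $C$ over a finite space $P$, together with a projection $G$ in a matrix algebra over $C$, which satisfy the following condition. There are a finite product of $2$-spheres $T$, a bundle $\xi$ over $T$ with a nowhere vanishing section, and a unital $^*$-homomorphism $\theta\colon C\to\End(\xi)$ such that
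\[
e(\theta(G))\ne0.
\]
Here we identify $\theta(G)$ with its range bundle. That bundle has no nowhere vanishing section, so $1_C$ is not equivalent to a subprojection of $G$.

The first stage is $C=\mathbb C$, with $P$ and $T$ points and $G=0$. Each step below produces a new stage $(C',P',G')$, a unital embedding $C\to C'$, and a continuous map $\rho\colon P'\to P$ such that
\begin{equation}\label{eq:ideals}
C(U)\subset C'(\rho^{-1}(U))\quad\text{for all open }U\subset P.
\end{equation}

\num\label{stepI} {\sc Adding a matrix bundle.}
Let $V=\{+,-,0\}$ be the space whose open sets are $\emptyset$, $\{+\}$, $\{-\}$, $\{+,-\}$ and $V$. Map $S^2$ continuously onto $V$ by sending the two open hemispheres to $\pm$ and the equator to $0$. Given a stage and an integer $N\ge2$, put
\[
C'=C\otimes\End(\mathbb C\oplus L^{\oplus(N-1)}),\qquad P'=P\times V^m.
\]
We have $\Prim(C')=\Prim(C)\times Y_m$, which maps to $P'$ in the evident way. The embedding $c\mapsto c\otimes1$ and the coordinate projection $\rho$ satisfy \eqref{eq:ideals}.

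Let $g$ be a projection representing $L$ in a matrix algebra over the central subalgebra $C(Y_m)$ of $C'$. Put $G'=G\oplus g$ and $\theta'=\theta\otimes\mathrm{id}$. The bundle $\xi'=\xi\boxtimes(\mathbb C\oplus L^{\oplus(N-1)})$ contains $\xi$. Moreover, $\theta'(G')=\theta(G)\oplus\eta$, where $\eta$ has the form considered in \ref{euler} and
\[
\rank\eta=(N-1)\rank\theta(G)+N\rank\xi.
\]
This number does not depend on $m$. We choose $m$ at least as large, and obtain a new stage by \eqref{eq:euler}.

\num\label{stepII} {\sc Adding a projection.}
Given a stage and an irreducible representation $\pi\colon C\to M_r$, let $p\in P$ be the image of $\ker\pi$. Let $U_p$ be the smallest open set containing $p$, and put $I=C(U_p)$.

Let $E=\End(\mathbb C\oplus L^{\oplus r})$, and let $q\in E$ be the projection onto $L^{\oplus r}$. Then $qEq=M_r(C(Y_m))$ contains the constant matrices $M_r$. Define
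\[
C'=I\otimes E+C\otimes C(Y_m)(1-q)+1\otimes M_r\ \subset\ C\otimes E.
\]
This is a $C^*$-algebra, being the sum of an ideal and a subalgebra. We write $q$ for $1\otimes q$, and embed $C$ into $C'$ by
\[
c\mapsto c\otimes(1-q)+1\otimes\pi(c).
\]
Let $G'$ be the image of $G$, and let $\theta'$ be the restriction of $\theta\otimes\mathrm{id}$. Then
\[
\theta'(G')=\theta(G)\oplus(\xi\boxtimes L)^{\oplus\rank\pi(G)}.
\]
By \eqref{eq:euler}, this has non-zero Euler class if $m$ is large enough. Again $\xi'$ contains $\xi$.

We make $C'$ an algebra over $P'=P$, and let $\rho$ be the identity. The ideal generated by $1-q$ has $C\otimes C(Y_m)$ as a full corner, and the quotient by this ideal is $M_r$ or $0$. So $\Prim(C')$ consists of the open set $\Prim(C)\times Y_m$ and at most one more point, $\infty$. We map the former to $P$ through $\psi\colon\Prim(C)\to P$, and send $\infty$ to $p$. The ideal generated by $q$ is $I\otimes E+1\otimes M_r$. It corresponds to the set
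\[
(\psi^{-1}(U_p)\times Y_m)\cup\{\infty\},
\]
which is therefore open ($\infty$ is to be omitted if it is absent). Every open set containing $p$ contains $U_p$, so our map is continuous. We record three facts.
\begin{enumerate}
\item[(a)] The projection $q$ generates the ideal $C'(U_p)$.
\item[(b)] If $a\in C$ and $\pi(a)\ne0$, then $q$ lies in the ideal of $C'$ generated by $a$. Indeed, $qaq$ is a non-zero element of $1\otimes M_r$.
\item[(c)] Each irreducible representation $\sigma$ of $C$ is contained in the restriction of an irreducible representation of $C'$ lying over the same point of $P$. Indeed, for $y\in Y_m$, extend the representation $\sigma\otimes\mathrm{ev}_y$ of the corner $C\otimes C(Y_m)$.
\end{enumerate}
Finally, let $c\in C(U)$. Then $c\otimes(1-q)\in C'(U)$. If $\pi(c)\neq0$, then $p\in U$, so $q\in C'(U)$ by (a). This proves \eqref{eq:ideals}.

\num\label{lem:proj} {\sc Lemma:} {\it Let $a$ be an element of a stage $C$. After finitely many steps of type \ref{stepII}, the ideal generated by $a$ is generated by projections. This remains true in any larger $C^*$-algebra.}

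\begin{proof}
Let $p_1,\dots,p_k$ be the points of $P$ over which there is an irreducible representation not vanishing on $a$. Then $a\in\sum_iC(U_{p_i})$. Apply \ref{stepII} successively to such a representation over each $p_i$, which is possible by (c). Let $q_1,\dots,q_k$ be the resulting projections. They lie in the ideal generated by $a$, by (b). The ideal generated by $q_i$ contains $C(U_{p_i})$, by (a) and \eqref{eq:ideals}. So $a$ and $\{q_1,\dots,q_k\}$ generate the same ideal, here and in any larger algebra.
\end{proof}

\num {\sc Proof of Theorem \ref{thm:example}.}
For each stage that occurs, fix a countable dense set of its positive elements. By a diagonal enumeration, we can choose a sequence of steps with the following two properties. Step \ref{stepI} occurs infinitely often, the $n$-th time with $N=(n+1)!$. Lemma \ref{lem:proj} is applied at some point to $(b-\varepsilon)_+$, for each $b$ in each of the dense sets and each rational $\varepsilon>0$.

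Let $A$ be the inductive limit. It is separable, unital and ASH. Write $g_n$ and $m_n$ for the projection $g$ and the integer $m$ of the $n$-th step of type \ref{stepI}, and put $G_n=g_1\oplus\dots\oplus g_n$. A subequivalence of projections in the limit already holds at some stage. Hence \ref{stage} gives
\begin{equation}\label{eq:obstruction}
1_A\not\precsim G_n\quad\text{for all }n.
\end{equation}

\emph{The ideal property.} Let $x$ be a positive element of an ideal $J$ of $A$, and let $\varepsilon>0$ be rational. Choose $b$ in one of the dense sets with $\|x-b\|<\varepsilon$. Then $(b-\varepsilon)_+$ belongs to $J$ and is within $2\varepsilon$ of $x$. By Lemma \ref{lem:proj}, it lies in the ideal generated by the projections of $J$. So these projections generate $J$.

\emph{Primitive quotients.} Consider the $n$-th step of type \ref{stepI}, say $C\to C'$, and write $m=m_n$. For $s\in\{+,-\}^m$, let $H_s\subset Y_m$ be the corresponding product of closed hemispheres, and put
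\[
U_s=P\times\Big(V^m\setminus\prod_{i=1}^m\{s_i,0\}\Big).
\]
These sets are open, and their intersection is empty. At each later stage, take the ideal belonging to the preimage of $U_s$. By \eqref{eq:ideals} these ideals increase, and the closure of their union is an ideal $J_s$ of $A$. The product of the ideals $J_s$, taken over all $s$, is zero, since this is so at every stage.

Now let $J$ be a primitive ideal of $A$. Being prime, it contains some $J_s$. The map
\[
\End(\mathbb C\oplus L^{\oplus(N-1)})\to A/J
\]
therefore factors through restriction to $H_s$. Since $H_s$ is contractible, $L$ is trivial over it. It follows that $A/J$ contains a unital copy of $M_{(n+1)!}$ commuting with the image of $C$, and that
\begin{equation}\label{eq:trivial}
g_n\sim1\quad\text{over }A/J.
\end{equation}
This holds for every $n$. Write $\Qh$ as the limit of the algebras $M_{(n+1)!}$, and compose conditional expectations onto these subalgebras with the embeddings just found. This verifies \ref{D-char}(b) for $A/J$, and proves (i).

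\emph{Failure of $\Zh$-stability.} A complex bundle of rank $k\ge m$ over the $2m$-dimensional space $Y_m$ has a trivial summand of rank $k-m$ (\cite[Theorem 9.1.2]{Hus}). In the Murray--von Neumann semigroup of $A$ we thus have
\begin{equation}\label{eq:multiples}
(k-m_n)[1]\le k[g_n],\qquad k\ge m_n.
\end{equation}
For $k=m_1+m_2+1$ this gives $(k+1)[1]\le k[G_2]$. In a $\Zh$-stable algebra such an inequality implies $[1]\le[G_2]$ (\cite[Corollary 4.8]{Ror:Z}). This contradicts \eqref{eq:obstruction}, and proves (ii).

\emph{Failure of stability.} As in \cite{Ror:sns}, regard the $g_n$ as orthogonal projections in $A\otimes\Kh$, and put
\[
B=\overline{\bigcup_nG_n(A\otimes\Kh)G_n}.
\]
This hereditary subalgebra is full by \eqref{eq:multiples}, so $\Prim(B)\cong\Prim(A)$. By \eqref{eq:trivial}, its primitive quotients are isomorphic to the stable algebras $(A/J)\otimes\Kh$. If $B$ were stable, it would contain $m_1+1$ orthogonal copies of $g_1$. Their sum would be equivalent to a subprojection of some $G_n$. By \eqref{eq:multiples}, this again contradicts \eqref{eq:obstruction}. So (iii) holds. \qed

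\num {\sc Remark:}
By the results of \cite{OAI} quoted in Corollary \ref{cor:nuclear}, every primitive quotient of $A$ has nuclear dimension at most one, whereas $A$ has infinite nuclear dimension. So, even in topological dimension zero, nuclear dimension cannot be bounded in terms of the primitive quotients.

\end{document}
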